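\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\fr}{\mathrm{free}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\bul}{\smallskip\noindent$\bullet$\ }
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}
\begin{document}

\title{On Landau damping in the large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theory of nonlinear Landau damping for the periodic Vlasov--Poisson equation is perturbative and requires Gevrey regularity. We show that for gravitational interaction, in dimension at most three, both restrictions disappear if one prescribes frequencies, as in KAM theory. For every joint law of initial position and final velocity, and every size of the box, there is a solution of least action. Its density is unique and relaxes to a constant at a universal and optimal rate. Two derivatives on the datum, of any size, give a faster rate. When the force created by free streaming is small, finitely many derivatives give a classical scattering solution, with no stability condition and no loss due to echoes. Least action solutions include the gravitational solutions of Mouhot and Villani. The results concern a boundary value problem in time; they do not assert that given Cauchy data are damped.
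\end{abstract}

\maketitle
\tableofcontents

\noindent{\bf Keywords.} Landau damping; Vlasov--Poisson equation; galactic dynamics; least action; weak KAM theory.

\noindent{\bf AMS Subject Classification.} 35Q83 (35B40, 37J51, 49N80, 85A05).

\bigskip

A cloud of charges or of stars can relax although nothing in its equations dissipates. Since the work of Mouhot and Villani \cite{MV} this is a theorem for the nonlinear Vlasov--Poisson equation in a periodic box. It comes with three conditions: there is a linearly stable homogeneous equilibrium, the solution starts close to it, and closeness is measured in an analytic or Gevrey norm.

Mouhot and Villani likened their result to Kolmogorov's theorem, and the likeness led them to two questions. Is there a version with finitely many derivatives, like Moser's theorem \cite[Section 13]{MV}? And is Landau damping connected with weak KAM theory, which needs no small parameter \cite[Section 15]{MV}?

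For gravitational interaction we show that both answers are positive, once the problem is posed as it is in KAM theory. There an orbit is specified by its initial angle and its frequency. Accordingly we prescribe the {\em initial position} and the {\em final velocity} of each particle, and let the equation find the initial velocity. The resulting problem is convex, and convexity alone produces damping.

Section \ref{s:intro} reviews what is known, and Section \ref{s:main} states and discusses the results. Damping for arbitrary data is proved in Sections \ref{s:least} and \ref{s:conv}. Section \ref{s:approx} sets up an approximation scheme. It is used in Section \ref{s:gal} for large data with two derivatives, and in Section \ref{s:moser} for the theorem of Moser type. Section \ref{s:cex} contains counterexamples, and Section \ref{s:beyond} some open problems.

\section{Introduction to the problem}\label{s:intro}

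\subsection{Range of the perturbative theory}

Landau's analysis \cite{Lan} was linear. Nonlinear damped solutions were first constructed from $t=+\infty$, by Caglioti and Maffei \cite{CM} and by Hwang and Vel\'azquez \cite{HV}; see \cite{BCGIR,IPWW} for Gevrey versions. For the Cauchy problem, the theorem of \cite{MV} was extended to all Gevrey indices less than $3$ in \cite{BMM,GNR}, and to the index $3$ in \cite{IPWW}.

Beyond this threshold, chains of echoes obstruct the theory. Bedrossian \cite{Bed} constructed arbitrarily long chains from small Sobolev perturbations. Luo \cite{Luo} recently obtained infinitely many of them in one solution, with unbounded growth of a Sobolev norm. In low Sobolev norms there are undamped plasma waves near homogeneous equilibria \cite{LZ}. Damping in Sobolev spaces does hold if the interaction has finitely many Fourier modes \cite{FR}, which excludes long chains. All the positive results just quoted are perturbative.

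\subsection{Conceptual problems}

A theory for large or rough data meets three obstacles.

\smallskip
{\bf (i)} It cannot apply to all Cauchy data, because of inhomogeneous steady states and of the Jeans instability. A principle is needed to select the damped solutions.

\smallskip
{\bf (ii)} In the known proofs, decay is obtained from regularity in the velocity variable. For rough data even free transport has no rate of decay.

\smallskip
{\bf (iii)} Estimates which proceed forward in time must pay for the amplification of each echo by the preceding one.

\smallskip
The principle of least action deals with all three. It selects solutions. It yields decay through the second variation. And it replaces the forward iteration by a symmetric problem, in which echoes belong to a nonnegative quadratic form.

\subsection{Previous variational results}

The closest earlier work is that of Loeper \cite{Loe}. He used the convexity of the gravitational action to solve the pressureless Euler--Poisson system on a finite time interval, with both end densities prescribed, and obtained interior bounds on the density. The use of measures on paths, and of translations of paths to gain regularity, goes back to Brenier \cite{Br89,Br99}. The translation argument was developed for mean field games in \cite{PS,GM}. The energy identity of Section \ref{s:moser} is a differentiated form of the monotonicity identity of Lasry and Lions \cite{LL}.

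Weak KAM theory for the Vlasov equation, with regular potentials, is due to Gangbo and Tudorascu \cite{GT}; see also Bessi \cite{Bes}. For the $N$-body problem in the whole space, Maderna and Venturelli \cite{MaV} constructed minimizing motions with given initial positions and final velocities. The idea that absence of conjugate points forces curvature to vanish is Hopf's \cite{Hopf}.

To our knowledge these methods have not been used to prove Landau damping. Our proofs do not rely on the results of these papers.

\section{Main results}\label{s:main}

\subsection{Modelling}

Throughout, $d\in\{1,2,3\}$, and $\T^d=(\R/2\pi\Z)^d$ carries the Lebesgue measure $dx$ of total mass $1$. Other conventions are in the Appendix. The gravitational Vlasov--Poisson equation is
\begin{equation}\label{VP}
\partial_tf+v\cdot\nabla_xf+\nabla p\cdot\nabla_vf=0,\qquad -\Delta p=g\,(\rho-1),\qquad \rho=\int f\,dv .
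\end{equation}
Here $f_t$ is a probability measure on $\T^d\times\R^d$, the function $p$ has zero mean and is the opposite of the gravitational potential, and $g>0$. The size of the box is contained in $g$: the Maxwellian of unit temperature is Jeans unstable when $g>1$. The potential energy is $-U(\rho)$, where
\[
U(\rho)=\frac g2\sum_{k\neq0}\frac{|\hat\rho(k)|^2}{|k|^2}=\frac1{2g}\|\nabla p\|_{L^2}^2 .
\]

A particle carries a {\em label} $(y,\omega)\in\T^d\times\R^d$, and its trajectory is written
\[
X_t=y+t\omega+\xi(t),\qquad \xi\in C([0,\infty);\R^d),\quad \xi(0)=0 .
\]
Paths $\xi$ are given the topology of locally uniform convergence. The {\em datum} is a probability measure $m$ on labels, and $\mu$ denotes its marginal in $\omega$. A {\em plan} with datum $m$ is a Borel probability $\PP$ on triples $(y,\omega,\xi)$ under which $(y,\omega)$ has law $m$. We write $\E$ for the expectation and $\rho_t$ for the law of $X_t$. The {\em action} is
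\begin{equation}\label{action}
\cA(\PP)=\int_0^\infty\Bigl(\frac12\,\E|\dot\xi(t)|^2+U(\rho_t)\Bigr)dt ,
\end{equation}
with value $+\infty$ unless $\xi$ is almost surely locally absolutely continuous. Since $\dot\xi=\dot X-\omega$, the integrand is the usual Lagrangian, kinetic minus potential energy, up to a total time derivative.

\begin{Def}
A {\em least action solution} with datum $m$ is a minimizer of $\cA$ among plans with datum $m$.
\end{Def}

\subsection{Nonperturbative damping}

\begin{Thm}[Landau damping for arbitrary data]\label{t:main}
Let $g>0$, and let $m$ be any probability measure on $\T^d\times\R^d$. Then least action solutions with datum $m$ exist, have finite action, and all have the same density $(\rho_t)_{t\ge0}$. Each of them has the following properties.

\smallskip
{\rm (i)} The density lies in $L^2_{\rm loc}((0,\infty);L^2(\T^d))$. Almost every trajectory is $C^1$ for $t>0$, its velocity $V_t$ is locally absolutely continuous, and $\dot V_t=\nabla p(t,X_t)$. The law $f_t$ of $(X_t,V_t)$ solves \eqref{VP} in the sense of distributions for $t>0$. If $\mu$ has a finite second moment, the energy $\frac12\E|V_t|^2-U(\rho_t)$ equals $\frac12\int|\omega|^2d\mu$ for almost every $t$.

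\smallskip
{\rm (ii)} For every $T>0$,
\begin{gather}
\int_T^\infty\|\rho_t-1\|_{L^2}^2\,dt\le\frac d{gT},\label{univ1}\\
\int_T^\infty\Bigl(\E|V_t-\omega|^2+\frac1g\|\nabla p(t)\|_{L^2}^2\Bigr)dt\le\frac{\pi^2d}{3T}.\label{univ2}
\end{gather}

{\rm (iii)} As $t\to\infty$, we have $\E|V_t-\omega|=O(t^{-1/2})$, and $\rho_t\to1$ weakly. If $d=1$, then $f_t\to dx\otimes\mu$ weakly. If $d\ge2$ and $\mu$ gives no mass to affine hyperplanes, then for every bounded continuous $\varphi$,
\[
\frac1T\int_0^T\Bigl|\int\varphi\,df_t-\int\varphi\,dx\,d\mu\Bigr|\,dt\xrightarrow[T\to\infty]{}0 .
\]
\end{Thm}

A little regularity improves the rate, still with no restriction on size. We write $\Delta m=(\Delta_y+\Delta_\omega)m$ and $C_d=\bigl(\frac\pi2\sum_{k\ne0}|k|^{-4}\bigr)^{1/2}$.

\begin{Thm}[Large data with two derivatives]\label{t:two}
If $\Delta m$ is a finite measure, then for every $g>0$
\begin{equation}\label{two}
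\Bigl(\int_0^\infty(1+t^2)\,\|\rho_t-1\|_{L^2}^2\,dt\Bigr)^{1/2}\le C_d\,\|\Delta m\|_{\TV}.
\end{equation}
If $m'$ is another such datum, with potential $p'$, then
\begin{equation}\label{stab}
\int_0^\infty\|\nabla p-\nabla p'\|_{L^2}^2\,dt\le g^2C_d^2\bigl(\|\Delta m\|_{\TV}+\|\Delta m'\|_{\TV}\bigr)\,\|m-m'\|_{\TV}.
\end{equation}
\end{Thm}

\subsection{Damping in finite regularity}

Fix an integer $n\ge8$, and a positive probability density $f^0\in C^{n+1}(\R^d)$ such that
\begin{equation}\label{fisher}
\int\ell^2f^0\,d\omega<\infty,\qquad\text{where}\quad \ell(\omega)=\max_{|\alpha|\le n+1}\frac{|\partial^\alpha f^0(\omega)|}{f^0(\omega)} .
\end{equation}
Any finite mixture of Maxwellians is allowed. We measure potentials by
\[
\tn{p}^2=\int_0^\infty\sum_{k\ne0}|k|^2\bigl(\jt|k|\bigr)^{2n}|\hat p(t,k)|^2\,dt .
\]
Let $\rho^{\fr}_t$ be the law of $y+t\omega$ under $m$, and $p^{\fr}$ its potential.

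\begin{Thm}[A theorem of Moser type]\label{t:moser}
Let $A\ge1$ and $g_0>0$. There are $\varepsilon,C>0$, depending only on $n,f^0,A,g_0$, with the following property. Let $0<g\le g_0$, and let $m=f^0(\omega)H(y,\omega)$ be a probability density with
\[
H\ge1/A,\qquad\|H\|_{C^{n+1}}\le A,\qquad\delta:=\tn{p^{\fr}}\le\varepsilon .
\]
Then the least action solution is unique, $f$ is a classical solution of \eqref{VP} for $t\ge0$, and
\begin{gather}
\tn p\le C\delta,\qquad|\hat\rho(t,k)-\hat\rho^{\fr}(t,k)|\le C\delta\,\bigl(\jt|k|\bigr)^{2-n}\quad(k\neq0),\label{moser1}\\
\sup_{t\ge0}\ \bigl\|f(t,x+tv,v)-m(x,v)\bigr\|_{C^{n-4}}\le C\delta .\label{moser2}
\end{gather}
Moreover $f(t,x+tv,v)$ converges in $C^{n-4}$ as $t\to\infty$.
\end{Thm}

For $k\ne0$, $\hat\rho^{\fr}(t,k)$ is the Fourier transform of $f^0(H-1)$ at $(k,tk)$. It is therefore bounded by $C\|H-1\|_{C^{n+1}}(\jt|k|)^{-n-1}$, and
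\begin{equation}\label{deltaH}
\delta\le Cg\,\|H-1\|_{C^{n+1}} .
\end{equation}
Together with \eqref{moser1}, this bound on $\hat\rho^{\fr}$ shows that the force is $O(t^{2-n})$ uniformly in $x$.

\subsection{Comments}\mbox{}

\bul Theorem \ref{t:main} has no hypothesis on $m$ or $g$. The whole mass may start from one point, the final state may consist of cold beams, and the box may be much larger than the Jeans length. With $m=\rho_0\otimes\mu$ we see that every absolutely continuous homogeneous profile, stable or not, is the limit in the sense of (iii) of a solution issued from any given spatial density.

\bul In physical units, with mean density $\bar\rho$, estimate \eqref{univ1} bounds the time integral after $T$ of the mean square of $\rho/\bar\rho-1$ by $d/(4\pi G\bar\rho\,T)$. Neither the size of the box nor the temperature appears. Relaxation takes a few free-fall times.

\bul Estimate \eqref{univ1} says that $\|\rho_t-1\|_{L^2}=O(1/t)$ in quadratic mean over $[t,2t]$. It is optimal in both $T$ and $g$ (Proposition \ref{p:sharp}). The exponent is the one which Isichenko \cite{Isi} proposed, on different grounds, for plasmas.

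\bul For gravitational interaction and small enough perturbations, the solutions of \cite{MV} are least action solutions (Proposition \ref{p:MV}). So the present class extends the perturbative one.

\bul By \eqref{deltaH}, Theorem \ref{t:moser} covers small $C^{n+1}$ relative perturbations of $f^0$, for any $g$ and without a Penrose condition. It also covers perturbations of any amplitude if $g$ is small. The true force obeys the same estimate as the free one, with no loss of derivatives.

\bul We do not claim damping for prescribed Cauchy data: the initial velocities are part of the answer. In Theorems \ref{t:main} and \ref{t:two} the measure $f_t$ may be singular, and we prove uniqueness of $\rho$ and of the force only. The electrostatic case is not covered, and there the variational principle does not select damped solutions (Subsection \ref{ss:elec}).

\subsection{Interpretation}

Along a trajectory, the trace of the tidal force is $\Delta p=-g(\rho-1)$. Its average over {\em particles} is $-g\|\rho-1\|_{L^2}^2$, because overdense regions contain more particles. So any inhomogeneity focuses neighboring trajectories on average. A trajectory which minimizes the action forever has no conjugate point, and can bear only a focusing of order $1/t^2$. This is \eqref{univ1}. In \cite{MV} decay comes from smoothness; here it comes from the absence of conjugate points.

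\subsection{Main ingredients}

The proofs use three comparisons.

\bul For Theorem \ref{t:main}, we compare the solution with a random translate of itself, by an amount which grows slowly in time. This costs little kinetic action and smooths the density.

\bul For Theorem \ref{t:two}, we compare it with its Galilean transforms. A boost shifts the labels by a fixed amount and the density by an amount proportional to $t$.

\bul For Theorem \ref{t:moser}, we differentiate the second comparison $n$ times. The leading part of the response of the particles, echoes included, is a square weighted by $m$.

\section{Least action solutions}\label{s:least}

We prove here all of Theorem \ref{t:main} except (iii). The following operation on plans will be used repeatedly. Let $Z$ be a centered, square integrable random vector, independent of $(y,\omega,\xi)$. Let $\chi(0)=0$ and $\dot\chi\in L^2(0,\infty)$. Replacing $\xi$ by $\xi+\chi Z$ gives a plan with the same datum. The kinetic part of the action increases by exactly $\frac12\E|Z|^2\int\dot\chi^2$, and $\hat\rho(t,k)$ is multiplied by $\E\,e^{-i\chi(t)k\cdot Z}$.

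\subsection{Existence}\label{ss:exist}

Let $Z$ be uniform on $[-\pi,\pi]^d$. For $0<s\le1$, the law $\nu_s$ of $sZ$ on $\T^d$ satisfies $\|\nu_s\|_{L^2}^2=s^{-d}$. Since $d\le3$,
\[
\sum_{k\ne0}\frac{|\hat\nu_s(k)|^2}{|k|^2}\le\sum_{0<|k|\le1/s}\frac1{|k|^2}+s^{2-d}\le\frac Cs .
\]
Take $\xi(t)=\min(t,1)^{2/3}Z$. Then $U(\rho_t)\le Cg\,t^{-2/3}$ for $t\le1$, and $\rho_t=1$ for $t\ge1$. So this plan has finite action.

The sets $\{\xi:\int|\dot\xi|^2\le R\}$ are compact, by the Arzel\`a--Ascoli theorem. Hence plans with datum $m$ and bounded kinetic action form a tight family, and the kinetic action is weakly lower semicontinuous. Each $\hat\rho(t,k)=\E\,e^{-ik\cdot X_t}$ is weakly continuous in $\PP$. By Fatou's lemma $\cA$ is lower semicontinuous, and a minimizer exists.

The kinetic action and $\hat\rho(t,k)$ are linear in $\PP$, and $U$ is strictly convex. Averaging two minimizers shows that their densities agree for almost all $t$, hence for all $t$ by continuity of the paths.

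\subsection{Universal estimates}

Let $\PP$ be a minimizer. Replace $\xi$ by $\xi+s\chi Z$, with $Z$ a standard Gaussian vector. Minimality gives
\[
g\int_0^\infty\sum_{k\ne0}\frac{1-e^{-s^2\chi(t)^2|k|^2}}{|k|^2}\,|\hat\rho(t,k)|^2\,dt\le s^2d\int_0^\infty\dot\chi^2\,dt .
\]
Divide by $s^2$ and let $s\to0$. By Fatou's lemma,
\begin{equation}\label{hopf}
g\int_0^\infty\chi^2\,\|\rho_t-1\|_{L^2}^2\,dt\le d\int_0^\infty\dot\chi^2\,dt .
\end{equation}
The choice $\chi=\min(t/T,1)$ gives \eqref{univ1}, and the integrability of $\rho$ stated in (i).

Next take the same $\chi$, and $Z$ uniform on $[-\pi,\pi]^d$. Replace $\xi(t)$ by $\xi(\min(t,T))+\chi(t)Z$. On $[0,T]$ the kinetic action increases by $\pi^2d/(6T)$ and $U$ does not increase. After time $T$ the new particles move with velocity $\omega$ and are uniformly distributed, so the new Lagrangian vanishes. Thus
\[
\int_T^\infty\Bigl(\frac12\E|\dot\xi|^2+U(\rho_t)\Bigr)dt\le\frac{\pi^2d}{6T},
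\]
which is \eqref{univ2}.

\subsection{Newton's law}

Since $\rho_t\in L^2$ for almost all $t$, the vector $\nabla p(t,X_t)$ is defined $dt\otimes\PP$-almost everywhere, and
\begin{equation}\label{force}
\E|\nabla p(t,X_t)|\le\|\rho_t\|_{L^2}\|\nabla p(t)\|_{L^2}\in L^1_{\rm loc}(0,\infty).
\end{equation}
Let $\mathcal B$ be a Borel set of triples, $e$ a unit vector, and $\chi\in C_c^\infty(0,\infty)$. Replace $\xi$ by $\xi+s1_{\mathcal B}\,\chi e$, and call $\rho^s_t$ the new density. Let $\sigma_t$ be the image of $1_{\mathcal B}\PP$ by $X_t$, so that $0\le\sigma_t\le\rho_t$. Then
\[
U(\rho_t^s)-U(\rho_t)=\int\bigl[p(t,x+s\chi e)-p(t,x)\bigr]d\sigma_t(x)+U(\rho^s_t-\rho_t),
\]
and the last term is at most $\frac g2s^2\chi^2\|\sigma_t\|_{L^2}^2$. After division by $s$, the right-hand side is bounded by $C|\chi|\,\|\rho_t\|_{L^2}^2$ and tends to $\chi\int e\cdot\nabla p\,d\sigma_t$. By dominated convergence and minimality,
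\[
\E\Bigl[1_{\mathcal B}\int_0^\infty\bigl(\dot\chi\,e\cdot\dot\xi+\chi\,e\cdot\nabla p(t,X_t)\bigr)dt\Bigr]=0 .
\]
As $\mathcal B$ is arbitrary, the inner integral vanishes almost surely. Let $e$ run over a basis and $\chi$ over a countable dense family. Then almost surely $\ddot\xi=\nabla p(t,X_t)$ in distributions, and the right-hand side is locally integrable by \eqref{force}. This is Newton's law. Integrating $\frac d{dt}\varphi(t,X_t,V_t)$ for a test function $\varphi$, and taking expectations, gives \eqref{VP} in the sense of distributions.

\subsection{Energy}

Assume $\int|\omega|^2d\mu<\infty$, and let $\mathcal K(t)=\frac12\E|V_t|^2$, which is locally integrable. Replace $X_t$ by $X_{\lambda(t)}$, where $\lambda(t)=t+s\chi(t)$, $\chi\in C_c^\infty(0,\infty)$ and $s$ is small. Expand $|\dot X-\omega|^2$ on a compact interval containing the support of $\chi$. The integrals of the terms containing $\omega$ do not depend on $s$. After the change of variable $\tau=\lambda(t)$, the other terms give
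\[
\int\Bigl(\dot\lambda(\lambda^{-1}(\tau))\,\mathcal K(\tau)+\frac{U(\rho_\tau)}{\dot\lambda(\lambda^{-1}(\tau))}\Bigr)d\tau .
\]
Differentiation at $s=0$ yields $\int\dot\chi\,(\mathcal K-U)\,dt=0$. So $\mathcal K-U$ is constant almost everywhere. By \eqref{univ2}, its average over $[T,T+1]$ tends to $\frac12\int|\omega|^2d\mu$.

\section{Convergence in large time}\label{s:conv}

We now prove Theorem \ref{t:main}(iii). We have $|\dot\xi(t)|\le\int_t^{t+1}(|\dot\xi|+|\ddot\xi|)$. So \eqref{univ1}, \eqref{univ2} and \eqref{force} give
\[
\E|V_t-\omega|=\E|\dot\xi(t)|\le C(g)\,t^{-1/2}\qquad(t\ge1).
\]
It is therefore enough to study the law of $(X_t,\omega)$. Its second marginal is always $\mu$, so these laws form a tight family, and it is enough to test them against exponentials. Put
\[
F(t,k,\eta)=\E\,e^{-ik\cdot X_t-i\eta\cdot\omega},\qquad k\in\Z^d\setminus\{0\},\ \eta\in\R^d .
\]
Since $X_{t+s}=X_t+s\omega+\xi(t+s)-\xi(t)$,
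\begin{equation}\label{shift}
F(t+s,k,\eta)-F(t,k,\eta+sk)\xrightarrow[t\to\infty]{}0,\qquad\text{locally uniformly in }s\in\R .
\end{equation}
Also $|F(t,k,sk)-F(t,k,0)|\le\int|e^{-isk\cdot\omega}-1|\,d\mu$, which tends to $0$ with $s$. By \eqref{univ1}, the average of $|\hat\rho(t+s,k)|$ over $s\in[0,s_0]$ tends to $0$ as $t\to\infty$, for each $s_0>0$. Using \eqref{shift} with $\eta=0$, and then letting $s_0\to0$, we get $\hat\rho(t,k)\to0$.

If $d=1$, every $\eta$ has the form $sk$. So \eqref{shift} gives $F(t,k,\eta)\to0$.

In any dimension, writing $|F|^2$ as a double expectation, we have
\[
\frac1S\int_0^S|F(t,k,\eta+sk)|^2ds\le\iint\Bigl|\frac1S\int_0^Se^{-isk\cdot(\omega-\omega')}ds\Bigr|\,d\mu(\omega)\,d\mu(\omega').
\]
The right-hand side does not depend on $t$. If $\mu$ gives no mass to hyperplanes, it tends to $0$ as $S\to\infty$. Cut $[0,T]$ into intervals of length $S$ and use \eqref{shift}. This gives $\frac1T\int_0^T|F(t,k,\eta)|^2dt\to0$, and Theorem \ref{t:main} is proved.\qed

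\section{Approximation scheme}\label{s:approx}

\subsection{Truncated problems}

For an integer $N\ge1$ and a signed measure $\sigma$, set
\[
w_k(t)=\frac g{|k|^2}\,e^{-|k|^2/N}\,1_{t\le N},\qquad U_N(t,\sigma)=\frac12\sum_{k\ne0}w_k(t)\,|\hat\sigma(k)|^2 .
\]
Let $\cA_N$ be the action \eqref{action} with $U_N$ in place of $U$. In this problem the potential of a plan is defined by $\hat p(t,k)=w_k(t)\hat\rho(t,k)$ for $k\neq0$, and has zero mean. It is continuous on $[0,N]$ with values in $C^\infty(\T^d)$, and vanishes for $t>N$. The original problem is the case $N=\infty$.

\begin{Lem}\label{l:approx}
For each datum $m$, $\cA_N$ has minimizers, and they share one density $\rho^N$ on $[0,N]$. As $N\to\infty$, $\hat\rho^N(t,k)\to\hat\rho(t,k)$ for all $t$ and $k$, where $\rho$ is the density of the least action solutions.
\end{Lem}

\begin{proof}
The first statement is proved as in Subsection \ref{ss:exist}. The functionals $\cA_N$ increase to $\cA$. So minimizers $\PP_N$ satisfy $\cA_N(\PP_N)\le\min\cA$, and form a tight family. If $\PP$ is the limit of a subsequence, then $\cA_{N'}(\PP)\le\liminf\cA_{N'}(\PP_N)\le\min\cA$ for each $N'$. Letting $N'\to\infty$ shows that $\PP$ minimizes $\cA$. Uniqueness of $\rho$ concludes the proof.
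\end{proof}

\subsection{Convexity}

For a potential $p\in L^1(0,\infty;H^2(\T^d))$, define the action of one particle and its minimum by
\[
a_p(y,\omega,\xi)=\int_0^\infty\Bigl(\frac12|\dot\xi|^2+p(t,X_t)\Bigr)dt,\qquad u(y,\omega)=\inf_\xi a_p(y,\omega,\xi).
\]
Comparison with $\xi=0$, and positivity of the kinetic term, give
\begin{equation}\label{ubound}
\|u\|_\infty\le\int_0^\infty\|p(t)\|_\infty\,dt .
\end{equation}
Let $\PP$ and $\PP'$ be plans of finite action, possibly with different data, and let $p$ be the potential of $\PP$. Expanding the quadratic form $U_N$ gives
\begin{equation}\label{ident}
\cA_N(\PP')-\cA_N(\PP)=\E'a_p-\E\,a_p+\int_0^\infty U_N(t,\rho'_t-\rho_t)\,dt .
\end{equation}
This also holds for $N=\infty$ if $p\in L^1(0,\infty;H^2)$, since the Fourier series of $p$ then converges absolutely.

\begin{Lem}\label{l:dual}
Let $N<\infty$, and let $\PP$ minimize $\cA_N$ with datum $m$. Then $a_p=u$ almost surely. For every plan $\PP'$ of finite action, with datum $m'$,
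\begin{equation}\label{convex}
\cA_N(\PP')-\cA_N(\PP)\ge\int u\,d(m'-m)+\int_0^\infty U_N(t,\rho'_t-\rho_t)\,dt .
\end{equation}
\end{Lem}

\begin{proof}
First let $\PP'$ have datum $m$. Apply \eqref{ident} to $(1-s)\PP+s\PP'$, divide by $s$, and let $s\to0$. This gives $\E\,a_p\le\E'a_p$.

Let $(\xi_j)$ be a sequence of paths, dense for the norm $\|\dot\xi\|_{L^2}$. Then $u=\inf_ja_p(\cdot,\cdot,\xi_j)$ is a Borel function. Given $\eta>0$, assign to each label the first $\xi_j$ for which $a_p\le u+\eta$. This defines a plan $\PP'$, so $\E\,a_p\le\int u\,dm+\eta$. Since $a_p\ge u$, we get $a_p=u$ almost surely. Now \eqref{convex} follows from \eqref{ident}.
\end{proof}

\subsection{Weak tidal forces}

Consider potentials such that
\begin{equation}\label{weak}
\int_0^\infty(1+t)\,\|p(t)\|_{C^2}\,dt<\infty,\qquad\int_0^\infty t\,\|\nabla^2p(t)\|_\infty\,dt\le\frac12 .
\end{equation}

\begin{Lem}\label{l:weak}
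Under \eqref{weak}, for each label the equation
\begin{equation}\label{bvp}
\xi(t)=-\int_0^\infty\min(t,s)\,\nabla p\bigl(s,y+s\omega+\xi(s)\bigr)\,ds
\end{equation}
has a unique solution. It is the unique minimizer of $a_p(y,\omega,\cdot)$.
\end{Lem}

Equation \eqref{bvp} is equivalent to $\ddot\xi=\nabla p(t,X_t)$ with $\xi(0)=0$ and $\dot\xi(\infty)=0$.

\begin{proof}
The right-hand side of \eqref{bvp} is bounded, and is a contraction for the supremum norm. The derivative $\dot\xi(t)=-\int_t^\infty\nabla p(s,X_s)\,ds$ of the solution is bounded and integrable, uniformly in the label. Let $\eta(0)=0$ and $\dot\eta\in L^2$, so that $|\eta(t)|^2\le t\|\dot\eta\|_{L^2}^2$. By Fubini's theorem $\int(\dot\xi\cdot\dot\eta+\nabla p(t,X_t)\cdot\eta)\,dt=0$. Taylor's formula then gives
\[
a_p(\xi+\eta)-a_p(\xi)\ge\frac12\|\dot\eta\|_{L^2}^2-\frac12\int_0^\infty\|\nabla^2p\|_\infty|\eta|^2dt\ge\frac14\|\dot\eta\|_{L^2}^2 .\qedhere
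\]
\end{proof}

\begin{Prop}\label{p:MV}
Let $f$ be a classical solution of \eqref{VP} whose potential satisfies \eqref{weak}. Then each characteristic has a final velocity $\omega$, and the characteristics, distributed according to $f$, form a least action solution.
\end{Prop}

\begin{proof}
The force is integrable in time, so $\omega$ exists, and $\xi(t)=X_t-X_0-t\omega$ solves \eqref{bvp}. The corresponding plan has finite action, since $U(\rho_t)=\frac12\int p\,d\rho_t\le\frac12\|p(t)\|_\infty$. By Lemma \ref{l:weak}, $a_p=u$ almost surely. So the right-hand side of \eqref{ident} is nonnegative for every plan of finite action with the same datum.
\end{proof}

For an analytic perturbation of small size $\delta$ of a linearly stable profile, Mouhot and Villani prove that $\|\nabla p(t)\|_{C^1}\le C\delta e^{-ct}$ \cite[Theorem 2.6 and Section 12]{MV}. So \eqref{weak} holds for their solutions when $\delta$ is small.

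\section{Decay by Galilean invariance}\label{s:gal}

\begin{proof}[Proof of Theorem \ref{t:two}]
Let $\PP$ minimize $\cA_N$ with $N<\infty$, and let $\rho$ denote its density for now. The quantity
\[
Q^2=\int_0^N(1+t^2)\sum_{k\ne0}e^{-|k|^2/N}|\hat\rho(t,k)|^2\,dt
\]
is finite. By \eqref{ubound} and the Cauchy--Schwarz inequality in $t$ and $k$,
\begin{equation}\label{uQ}
\|u\|_\infty\le g\,C_d\,Q .
\end{equation}

For $b=(b_1,b_2)\in\R^{2d}$, let $\PP^b$ be the image of $\PP$ by $(y,\omega,\xi)\mapsto(y+b_1,\omega+b_2,\xi)$. Its datum $m^b$ is the translate of $m$ by $b$. Its density at time $t$ is the translate of $\rho_t$ by $b_1+tb_2$. So it has the same action as $\PP$, and \eqref{convex} becomes
\[
\frac12\int_0^N\sum_{k\neq0}w_k\,\bigl|e^{-ik\cdot(b_1+tb_2)}-1\bigr|^2\,|\hat\rho(t,k)|^2\,dt\le\int u\,d(m-m^b).
\]
Average over a centered Gaussian vector $b$ of covariance $2s\,{\rm Id}$. The average of $m^b$ is $e^{s\Delta}m$, and $\|e^{s\Delta}m-m\|_{\TV}\le s\|\Delta m\|_{\TV}$. Hence
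\[
\int_0^N\sum_{k\neq0}w_k\,\bigl(1-e^{-s(1+t^2)|k|^2}\bigr)\,|\hat\rho(t,k)|^2\,dt\le s\,\|u\|_\infty\|\Delta m\|_{\TV}.
\]
Dividing by $s$ and letting $s\to0$ gives $gQ^2\le\|u\|_\infty\|\Delta m\|_{\TV}$. With \eqref{uQ} we conclude that
\begin{equation}\label{Qu}
Q\le C_d\|\Delta m\|_{\TV},\qquad\|u\|_\infty\le g\,C_d^2\,\|\Delta m\|_{\TV}.
\end{equation}
Lemma \ref{l:approx} and Fatou's lemma now give \eqref{two}.

Let $\PP'$ be a minimizer for $m'$, with minimal particle action $u'$. Add \eqref{convex} to the same inequality with the two plans exchanged:
\[
2\int_0^\infty U_N(t,\rho_t-\rho'_t)\,dt\le\bigl(\|u\|_\infty+\|u'\|_\infty\bigr)\,\|m-m'\|_{\TV}.
\]
Insert \eqref{Qu} and let $N\to\infty$ to get \eqref{stab}.
\end{proof}

\section{Finite regularity}\label{s:moser}

In this section we prove Theorem \ref{t:moser}. Constants $C,c>0$ depend only on $n,f^0,A,g_0$, and in particular not on $N$. The core of the proof is an a priori estimate.

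\begin{Prop}\label{p:apriori}
There are $\varepsilon_1,C_1>0$, depending only on $n,f^0,A,g_0$, with the following property. Let $N<\infty$ and $0<\theta\le1$. Let $p$ and $\rho$ be the potential and the density of the truncated problem with datum $m$ and coupling $\theta g$. If $B:=\tn p\le\varepsilon_1$, then
\[
B\le C_1\delta,\qquad|\hat\rho(t,k)-\hat\rho^{\fr}(t,k)|\le C_1B\,\bigl(\jt|k|\bigr)^{2-n}\quad(t\le N,\ k\ne0).
\]
\end{Prop}

Here $\delta$ is always computed with the coupling $g$. The proof of the proposition occupies the next four subsections.

\subsection{Equations in the moving frame}

Let $z=x-t\omega$ and $\psi(t,z,\omega)=p(t,z+t\omega)$. From now on $\nabla$ is the gradient in $z$, and $D^\alpha$ is a derivative in $(z,\omega)$.

If $\varepsilon_1$ is small, \eqref{weak} holds. For $t\le N$, let $S(t,z,\omega)$ be the minimum of
\[
\int_t^N\Bigl(\frac12|\dot\gamma|^2+\psi(s,\gamma(s),\omega)\Bigr)ds
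\]
over paths with $\gamma(t)=z$. By Lemma \ref{l:weak}, applied from time $t$, the minimizer is unique and is the fixed point of a contraction depending smoothly on $(z,\omega)$. So $S$ is smooth in $(z,\omega)$, with derivatives which are bounded and continuous in $t$. By dynamic programming it is a classical solution of the Hamilton--Jacobi equation, and optimal paths follow the flow of $-q$, where $q=\nabla S$.

By Lemma \ref{l:dual}, a minimizing plan is carried by these paths. Hence the law of $(y+\xi(t),\omega)$ has a density $M(t,z,\omega)$, and
\begin{equation}\label{system}
\begin{cases}
-\partial_tS+\frac12|q|^2=\psi,& S(N)=0,\\[1mm]
\partial_tM=\nabla\cdot(Mq),& M(0)=m,
\end{cases}
\qquad\hat\rho(t,k)=\iint e^{-ik\cdot(z+t\omega)}M\,dz\,d\omega .
\end{equation}
For $|\alpha|\le n+1$ we have $|D^\alpha m|\le C\ell f^0$. The same holds for $M$, with a constant depending on $N$. Since $\ell f^0$ is integrable, this justifies the integrations by parts below. We put $R=M-m$.

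\subsection{Estimates at fixed frequency}

Fix $\omega$. For $j\in\{n-2,n-1\}$ define, with norms in the variable $z$,
\[
G_j(t)=\sum_{|\alpha|\le j}\|D^\alpha\nabla\psi\|_{H^1},\quad Y_j(t)=\sum_{|\alpha|\le j}\|D^\alpha q\|_{H^1},\quad Z_j(t)=\sum_{|\alpha|\le j}\|D^\alpha R\|_{L^2}.
\]
Since $H^2(\T^d)\subset L^\infty$,
\begin{equation}\label{sob}
\|D^\alpha q\|_{L^\infty}\le CY_{n-2}\quad(|\alpha|\le n-3),\qquad\|D^\alpha R\|_{L^\infty}\le CZ_{n-2}\quad(|\alpha|\le n-4).
\end{equation}

\begin{Lem}\label{l:fixed}
If $\varepsilon_1$ is small, then for all $\omega$ and all $t\le N$,
\begin{gather}
\|Y_{n-1}\|_{L^2(dt)}+\|\jt Y_{n-2}\|_{L^2(dt)}\le CB,\label{Y}\\
Z_{n-2}(t)\le CB\,\ell f^0,\qquad Z_{n-1}(t)\le CB\,\jt^{1/2}\,\ell f^0,\qquad|R|\le CB\,f^0 .\label{Z}
\end{gather}
\end{Lem}

\begin{proof}
Each derivative $D$ multiplies the $k$th mode of $\psi$ by at most $\jt|k|$. So the definition of $B$ gives
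\begin{equation}\label{G}
\|\jt G_{n-1}\|_{L^2(dt)}+\|\jt^2G_{n-2}\|_{L^2(dt)}\le CB .
\end{equation}

The field $q$ solves $-\partial_tq+q\cdot\nabla q=\nabla\psi$ with $q(N)=0$. Apply $D^\alpha$ or $\nabla D^\alpha$ to this equation, with $|\alpha|\le j$. The commutator with $q\cdot\nabla$ is a sum of products of two derivatives of $q$, of total order at most $j+2\le n+1$. Each factor has order at most $j+1$, and contains a derivative in $z$ if its order is $j+1$. So each factor is bounded in $L^2$ by $Y_j$. The factor of lower order has order at most $(n+1)/2\le n-3$, and \eqref{sob} applies to it. The $L^2$ estimate for transport equations gives
\[
Y_j(t)\le C\int_t^N\bigl(G_j+Y_{n-2}Y_j\bigr)\,ds .
\]
As long as $\int_t^NY_{n-2}\le1$, Gronwall's lemma gives $Y_j(t)\le C\int_t^NG_j$. Then \eqref{G} gives $\int_t^NY_{n-2}\le C\int_0^NsG_{n-2}(s)\,ds\le CB$. If $C\varepsilon_1<1$, these bounds hold on all of $[0,N]$ by continuity. Hardy's inequality \eqref{hardy} and \eqref{G} now give \eqref{Y}.

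Next, $\partial_tR=\nabla\cdot(Rq)+\nabla\cdot(mq)$ with $R(0)=0$. Apply $D^\alpha$ with $|\alpha|\le j$. The last term is bounded in $L^2$ by $C\ell f^0Y_j$. Apart from $q\cdot\nabla D^\alpha R$, the other terms are products of a derivative of $R$, bounded in $L^2$ by $Z_j$, and a derivative of $q$, bounded in $L^2$ by $Y_j$. The total order is at most $n$. So either the derivative of $q$ has order at most $n-3$, or that of $R$ has order at most $2$. By \eqref{sob},
\[
Z_j(t)\le C\int_0^t\Bigl(Y_{n-2}Z_j+Y_j\,\bigl(Z_{n-2}+\ell f^0\bigr)\Bigr)ds .
\]
Take first $j=n-2$ and use $\int Y_{n-2}\le CB$. Then take $j=n-1$ and use $\int_0^tY_{n-1}\le CBt^{1/2}$. Gronwall's lemma gives the first two bounds in \eqref{Z}.

Finally $\int\|q\|_{W^{1,\infty}}\,dt\le CB$, so the flow of $-q$ is within $CB$ of the identity in $C^1(\T^d)$. It transports $m(\cdot,\omega)$, whose $C^1$ norm is at most $Af^0(\omega)$. This gives the last bound.
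\end{proof}

By \eqref{system}, $\hat\rho-\hat\rho^{\fr}$ is the Fourier transform of $R(t)$ at $(k,tk)$. So the bound on $Z_{n-2}$, integrated in $\omega$, proves the second estimate of Proposition \ref{p:apriori}.

\subsection{The energy identity}

Let $\partial$ be one of the $2d$ derivatives $\partial_{z_i}$, $\partial_{\omega_i}$. Put $\zeta=k_i$ in the first case and $\zeta=tk_i$ in the second. In this subsection and the next, a subscript $j$ on a function of $(z,\omega)$ means that $\partial^j$ is applied. We write $\av{\cdot}$ for the integral over $[0,N]\times\T^d\times\R^d$. For $0\le j\le n$ let
\[
I_j=\av{\psi_jM_j}=\int_0^N\sum_{k\neq0}\zeta^{2j}\,\hat p(t,k)\,\overline{\hat\rho(t,k)}\,dt,\qquad K_j=\av{m\,|q_j|^2},
\]
and let $K$ be the sum of the $K_n$ over the $2d$ choices of $\partial$. Since $\hat p=\theta w_k\hat\rho$ and $0<\theta w_k\le g/|k|^2$, we have
\begin{equation}\label{coercive}
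I_j\ge0,\qquad\sum_\partial I_n\ge\frac cg\,B^2 .
\end{equation}

We compute $\av{\psi_jR_j}$ from \eqref{system}. There are no boundary terms in time, because $R(0)=0$ and $S(N)=0$. So
\[
\av{\psi_jR_j}=\av{S_j\,\partial_tR_j}+\tfrac12\av{R_j\,(|q|^2)_j}=-\av{q_j\cdot(Mq)_j}+\tfrac12\av{R_j\,(|q|^2)_j}.
\]
Writing $M=m+R$, we obtain
\begin{equation}\label{energy}
I_j+K_j=\av{\psi_jm_j}-\sum_{a=1}^j\binom ja\av{m_a\,q_{j-a}\cdot q_j}+\mathcal N_j,
\end{equation}
where
\[
\mathcal N_j=\tfrac12\av{R_j\,(|q|^2)_j}-\av{q_j\cdot(Rq)_j}.
\]
The two terms on the left of \eqref{energy} have the same sign. This is where the interaction must be attractive.

\subsection{Control of the errors}\mbox{}

\smallskip\noindent{\bf Step 1: the source.} Since $\hat\rho^{\fr}=|k|^2\hat p^{\fr}/g$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{source}
|\av{\psi_jm_j}|=\Bigl|\int_0^N\sum_{k\neq0}\zeta^{2j}\,\hat p\,\overline{\hat\rho^{\fr}}\,dt\Bigr|\le\frac{B\delta}g .
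\end{equation}

\smallskip\noindent{\bf Step 2: the cubic terms.} We claim that
\begin{equation}\label{cubic}
|\mathcal N_j|\le CB\,(B^2+K)\qquad(0\le j\le n).
\end{equation}
By the Leibniz formula, $\mathcal N_j$ is a combination of terms $\av{R_a\,q_b\cdot q_c}$ with $a+b+c=2j$ and $a,b,c\le j$. When $j=n$, the term $\av{R_n\,q\cdot q_n}$ occurs once with each sign and cancels. The other terms with $a=n$ have $1\le b,c\le n-1$; in these we move one $\partial$ off $R$ by integration by parts. So in all cases we may assume
\[
a\le n-1,\qquad b\le c\le n,\qquad a+b+c\le2n .
\]

If $b=n$, then $c=n$ and $a=0$. The last bound in \eqref{Z} and $f^0\le Am$ show that the term is at most $CBK$.

If $b\le n-1$, the term is at most
\[
\av{|R_aq_b|^2/f^0}^{1/2}\,\av{f^0|q_c|^2}^{1/2}.
\]
The second factor is at most $CB$ if $c\le n-1$, by \eqref{Y}, and at most $CK^{1/2}$ if $c=n$. For the first factor we use \eqref{sob} and \eqref{Z}. If $b\le n-3$, then
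\[
\|R_aq_b\|_{L^2_z}\le CZ_{n-1}Y_{n-2}\le CB\,\ell f^0\,\jt^{1/2}\,Y_{n-2}.
\]
If $b\ge n-2$, then $a\le2n-2b\le4\le n-4$, and
\[
\|R_aq_b\|_{L^2_z}\le CZ_{n-2}Y_{n-1}\le CB\,\ell f^0\,Y_{n-1}.
\]
In both cases \eqref{Y} and \eqref{fisher} give $\av{|R_aq_b|^2/f^0}\le CB^4$. This proves \eqref{cubic}.

\smallskip\noindent{\bf Step 3: the linear commutators.} The sum in \eqref{energy} has no small factor, but each of its terms contains a lower derivative of $q$. Since $|m_a|\le C\ell f^0$ and $f^0\le Am$, its absolute value is at most
\[
\frac12K_j+C\sum_{i<j}\av{\ell^2f^0\,|q_i|^2}.
\]
For $\lambda>0$ let $o(\lambda)=\int_{\{\ell>\lambda\}}\ell^2f^0\,d\omega$. By \eqref{fisher}, $o(\lambda)\to0$ as $\lambda\to\infty$. For $i\le n-1$, we use $K_i$ on the set $\{\ell\le\lambda\}$ and \eqref{Y} on its complement:
\[
\av{\ell^2f^0\,|q_i|^2}\le A\lambda^2K_i+C\,o(\lambda)\,B^2 .
\]

\smallskip\noindent{\bf Step 4: induction.} Put $\Theta=B\delta/g+B(B^2+K)$. By \eqref{energy} and Steps 1 to 3, for all $\lambda>0$,
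\[
I_j+K_j\le C\Theta+C\,o(\lambda)B^2+C\lambda^2\sum_{i<j}K_i .
\]
We deduce by induction on $j$ that for every $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{induc}
I_j+K_j\le\eta B^2+C_\eta\Theta .
\end{equation}
Indeed, choose $\lambda$ so that $C\,o(\lambda)\le\eta/2$. Then apply \eqref{induc} to the indices $i<j$, with $\eta/(2Cn\lambda^2)$ in place of $\eta$.

Now sum \eqref{induc} for $j=n$ over the $2d$ derivatives. Use \eqref{coercive}, and fix $\eta=c/(4dg_0)$. We find
\[
\frac c{2g}B^2+K\le\frac{CB\delta}g+CB\,(B^2+K).
\]
If $C\varepsilon_1\le\min\{1,c/(4g_0)\}$, the last term is absorbed on the left, and $B\le C_1\delta$. This proves Proposition \ref{p:apriori}.\qed

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{t:moser}]
Fix $N$, and let $B(\theta)$ be the norm of the potential of the truncated problem with coupling $\theta g$. The potential part of $\cA_N$ is bounded and weakly continuous in $\PP$. So if $\theta_j\to\theta>0$, the minimizers are tight, and their limit points are minimizers for $\theta$. By uniqueness of the density, $\hat\rho(t,k)$ is continuous in $\theta\in(0,1]$. Since $|\hat\rho|\le1$ and $w_k$ decays rapidly, $B(\theta)$ is continuous, and it tends to $0$ with $\theta$.

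Choose $\varepsilon<\varepsilon_1/C_1$. By Proposition \ref{p:apriori}, $B(\theta)$ never lies in $(C_1\delta,\varepsilon_1]$. Hence $B(1)\le C_1\delta$. Letting $N\to\infty$, Lemma \ref{l:approx} and Fatou's lemma give \eqref{moser1}.

Let $p$ now be the potential of the original problem, and $\psi(t,z,\omega)=p(t,z+t\omega)$. We have $\|\nabla\psi(t)\|_{C^{n-2}}\le C\jt^{n-2}\|\nabla p(t)\|_{H^n}$, so
\begin{equation}\label{psi}
\int_0^\infty\jt\,\|\nabla\psi(t)\|_{C^{n-2}(\T^d\times\R^d)}\,dt\le C\delta .
\end{equation}
In particular \eqref{weak} holds if $\varepsilon$ is small. Under any least action solution, almost every path obeys Newton's law and has $\dot\xi\in L^2$. Since the force is integrable in time, $\dot\xi(\infty)=0$, and $\xi$ is the solution of \eqref{bvp}. So the least action solution is unique.

By \eqref{psi}, we may differentiate the contraction \eqref{bvp} up to $n-2$ times in the label. This gives $\sup_t\|\xi(t)\|_{C^{n-2}}\le C\delta$, and then $\int\jt\|\ddot\xi(t)\|_{C^{n-2}}\,dt\le C\delta$. Consider
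\[
\Phi_t(y,\omega)=(X_t-tV_t,\,V_t)=\Bigl(y-\int_0^ts\,\ddot\xi(s)\,ds,\ \omega-\int_t^\infty\ddot\xi(s)\,ds\Bigr).
\]
This map is within $C\delta$ of the identity in $C^{n-2}$, so it is a diffeomorphism of $\T^d\times\R^d$. It converges in $C^{n-2}$ as $t\to\infty$. Moreover
\[
f(t,x+tv,v)=\Bigl(\frac m{\det D\Phi_t}\Bigr)\circ\Phi_t^{-1}(x,v).
\]
Since $f^0\in W^{n+1,1}(\R^d)$ and $d\le3$, the derivatives of $m$ up to order $n-2$ are bounded. So this formula gives \eqref{moser2} and the convergence in $C^{n-4}$. Finally $f$ is a $C^1$ function transported by a $C^1$ flow, hence a classical solution.
\end{proof}

\section{Counterexamples}\label{s:cex}

\subsection{The universal rate is optimal}

\begin{Prop}\label{p:sharp}
There is $c>0$ with the following property. For all $g>0$ and $T\ge\max(1,1/g)$, there is a smooth datum $m$, bounded by twice the standard Maxwellian, such that
\[
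\int_T^\infty\|\rho_t-1\|_{L^2}^2\,dt\ge\frac c{gT}.
\]
\end{Prop}

\begin{proof}
Let $f^0$ be the standard Maxwellian, $\kappa\ge1$ an integer, and
\[
m=f^0(\omega)\,\bigl(1+\cos\kappa(y_1+2T\omega_1)\bigr).
\]
Then $\rho^{\fr}_t=1+\phi(t)\cos\kappa x_1$ with $\phi(t)=e^{-\kappa^2(t-2T)^2/2}$, and $\|\nabla p^{\fr}(t)\|_\infty=g\phi(t)/\kappa$. Since $|\xi(t)|\le\sqrt t\,\|\dot\xi\|_{L^2}$, every path satisfies
\[
a_{p^{\fr}}(\xi)-a_{p^{\fr}}(0)\ge\frac12\|\dot\xi\|_{L^2}^2-\|\dot\xi\|_{L^2}\,\frac g\kappa\int_0^\infty\sqrt t\,\phi\,dt\ge-\frac{Cg^2T}{\kappa^4}.
\]
Apply \eqref{ident} with $N=\infty$, taking for $\PP$ the plan $\xi=0$ and for $\PP'$ a least action solution. The left-hand side is nonpositive, so $\int U(\rho_t-\rho^{\fr}_t)\,dt\le Cg^2T/\kappa^4$. Hence
\[
\int_0^\infty\Bigl|\hat\rho(t,\kappa e_1)-\frac{\phi(t)}2\Bigr|^2dt\le\frac{CgT}{\kappa^2},\qquad\text{while}\qquad\int_T^\infty\frac{\phi^2}4\,dt\ge\frac{\sqrt\pi}{8\kappa}.
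\]
Take $\kappa=\lceil C'gT\rceil$ with $C'$ a large constant. Then $\int_T^\infty|\hat\rho(t,\kappa e_1)|^2dt\ge\sqrt\pi/(32\kappa)\ge c/(gT)$.
\end{proof}

\subsection{Hyperplanes}

The condition on $\mu$ in Theorem \ref{t:main}(iii) cannot be dropped when $d\ge2$. The datum
\[
m=\tfrac12(1+\cos y_1)\,dy\otimes\delta_{e_2}+\tfrac12(1-\cos y_1)\,dy\otimes\delta_{-e_2}
\]
has $\rho^{\fr}\equiv1$. Its least action solution is $\xi=0$, which is stationary and not homogeneous.

\subsection{Electrostatic interaction}\label{ss:elec}

A plasma corresponds to $g<0$, and then $U\le0$. In this case {\em no} damped motion minimizes the action per unit time, whatever the datum.

Indeed, there is $c_0>0$ such that, for each $\eta\in(0,1)$, some interval $J$ of length $\eta$ has $\beta:=\mu\{\omega_1\in J\}\ge c_0\eta$. During the time interval $[0,1]$, send the particles with $\omega_1\in J$ to positions uniformly distributed in $\{|x_1|\le\pi/2\}$, and the others to positions uniformly distributed in $\T^d$. In each group, choose these positions independently of the labels. Afterwards give the first group the center of $J$ as first velocity component, and keep all other components equal to those of $\omega$. For $t\ge1$ we have $|\hat\rho(t,e_1)|=2\beta/\pi$, so the Lagrangian is at most
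\[
\beta\eta^2/8-4|g|\beta^2/\pi^2 ,
\]
which is negative for small $\eta$. On the other hand, if the potential energy of a motion tends to zero in time average, its action per unit time is asymptotically nonnegative.

\section{Beyond least action}\label{s:beyond}

Mouhot and Villani also asked whether, outside the perturbative regime, the electrostatic case is more favorable than the gravitational one \cite[Section 15]{MV}. In the linear theory it is. From the variational point of view the order is reversed: for stars every least action solution is damped, while for charges it always pays to lock a few particles into a wave. We do not know a selection principle which would give damping in the large for plasmas.

For large smooth data, we do not know whether the least action solution is unique, or whether $f$ is bounded. Aubry--Mather theory suggests that gaps open in phase space when the classical solutions of Theorem \ref{t:moser} break down. If so, it would be natural to ask how far the weight $1+t^2$ in \eqref{two} can be improved.

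Finally, Theorem \ref{t:moser} and Proposition \ref{p:MV} describe damped solutions of finite regularity by one free function $m$ on phase space. This is as much freedom as there is in the Cauchy problem. Long echo chains do not affect the map from $m$ to the initial distribution, but they are expected to affect its inverse. In these terms, the gravitational Cauchy problem with finitely many derivatives asks for the range of that map, which we have not determined.

\appendix
\section{Conventions and elementary inequalities}

For a measure $\sigma$ on $\T^d$ we set $\hat\sigma(k)=\int e^{-ik\cdot x}d\sigma(x)$, and we identify a function $\sigma$ with the measure $\sigma\,dx$. For a probability measure $\rho$ we have $\|\rho-1\|_{L^2}^2=\sum_{k\ne0}|\hat\rho(k)|^2$, both sides being infinite if $\rho\notin L^2$. We write $\jt=(1+t^2)^{1/2}$, and $\|\cdot\|_{\TV}$ for the total variation norm. The $C^r$ norms are uniform norms. Hessians are measured in operator norm.

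Since $d\le3$, the series $\sum_{k\neq0}|k|^{-4}$ converges. So functions in $H^2(\T^d)$ have absolutely convergent Fourier series.

Hardy's inequality states that $\|\int_t^\infty G\,ds\|_{L^2(0,\infty)}\le2\|tG\|_{L^2(0,\infty)}$. For $G\ge0$ and $a\ge0$ we have $\jt^a\int_t^\infty G\,ds\le\int_t^\infty\langle s\rangle^aG\,ds$, and therefore
\begin{equation}\label{hardy}
\Bigl\|\jt^a\int_t^\infty G\,ds\Bigr\|_{L^2(0,\infty)}\le2\,\bigl\|\jt^{a+1}G\bigr\|_{L^2(0,\infty)} .
\end{equation}

\end{document}
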